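# The exact number of zero curvature conditions which determine the non-linear Schrödinger (NLS) and multi-wave hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract**

A zero curvature condition without a spectral parameter does not single out the soliton equations, whereas the same condition for all values of the parameter does. The exact number of values needed is determined. For the connection of the NLS equation, the least order of an evolution equation which lies outside the NLS hierarchy and has zero curvature at $N\ge3$ given values is $3N-3$. In particular, three parameter-free conditions characterize the hierarchy up to order five, and two do not. For the multi-wave connection in any simple Lie algebra of rank at least two and Coxeter number $c$, the least order is $2N-1+2\lfloor (N-1)/c\rfloor$ for all $N\ge8$. The equations are not assumed to be polynomial, quasilinear or Hamiltonian.

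## 1. Introduction

Many soliton equations are compatibility conditions for an auxiliary function $\psi(x,t)$ [1-5]:

$$\psi_x=M\psi,\qquad \psi_t=H\psi,\qquad M_t-H_x+[M,H]=0. \tag{1}$$

The last equation says that the connection $(M,H)$ has zero curvature in the $x,t$ plane. In scattering theory $M$ and $H$ contain a spectral parameter $\lambda$. Ben-Aryeh [1] proposed to dispense with this parameter and to regard a single flat connection as the expression of integrability. He obtained the NLS equation $u_t+iu_{xx}+2i|u|^2u=0$ and its soliton $u=e^{-it}\operatorname{sech}x$ from

$$M=\begin{pmatrix}0&-u\\ \bar u&0\end{pmatrix},\qquad H=i\begin{pmatrix}-|u|^2&u_x\\ \bar u_x&|u|^2\end{pmatrix}. \tag{2}$$

One connection is not enough to identify the equation. Replacing $H$ by $H+gM$, with $g=|u_x|^2-|u|^2+|u|^4$, adds the term $(gu)_x$ to $u_t$ and changes neither the soliton nor its auxiliary function. Sakovich [6,7] showed in general that a matrix $M$ without a parameter is shared by a class of equations depending on arbitrary functions. We determine how many parameter-free connections remove this freedom.

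Let $\mathfrak g$ be a complex simple Lie algebra of rank $k$, with invariant form $\langle\,,\rangle$ and Cartan subalgebra $\mathfrak h$. It has $ck$ roots $\beta$, where $c$ is the Coxeter number ($c=p$ for $sl_p$). The root vectors $E_\beta$, normalized by $\langle E_\beta,E_{-\beta}\rangle=1$, span a subspace $\mathfrak m$. Fix $\sigma\in\mathfrak h$ with all $\sigma_\beta=\beta(\sigma)$ nonzero. We consider

$$M(\lambda)=\lambda\sigma+U,\qquad U=\sum_\beta u^\beta E_\beta,\qquad U_t=F\in\mathfrak m. \tag{3}$$

For $sl_2$ we take $\sigma=\operatorname{diag}(\frac12,-\frac12)$. Then Eq. (2) is the case $\lambda=0$, $u^+=-u$, $u^-=\bar u$.

All functions, including $F$ and $H$, are analytic in finitely many variables $u_i^\beta=\partial_x^iu^\beta$ and do not contain $x,t$ explicitly. We work near a generic point. The *order* of a function is the largest $i$ which occurs in it. The total $x$ derivative $D$ annihilates only constants and raises the order of every other function by one. With $\nabla=D-\operatorname{ad}M(\lambda)$, the compatibility equation is $F=\nabla H$.

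We use the following classical facts [4,5]. For each $\theta\in\mathfrak h$ there is a series $\Phi_\theta=\theta+\sum_{l\ge1}\Phi_{l,\theta}\lambda^{-l}$, linear in $\theta$, with $\nabla\Phi_\theta=0$. Each $\Phi_{l,\theta}$ is a polynomial of weight $l$, where $u_i$ has weight $i+1$. With $\Phi_{0,\theta}=\theta$, the flows

$$U_t=V_{l,\theta}=[\sigma,\Phi_{l+1,\theta}]=D\Phi_{l,\theta}-[U,\Phi_{l,\theta}],\qquad V^\beta_{l,\theta}=\beta(\theta)\sigma_\beta^{-l}u_l^\beta+\text{nonlinear terms}, \tag{4}$$

commute. Their constant linear combinations form the *hierarchy*. They have zero curvature for every $\lambda$, with $H$ the polynomial part of $\lambda^l\Phi_\theta$. The NLS equation is $U_t=-iV_{2,\sigma}$.

Let $\pi(\lambda)=\lambda^N+\sum_{i<N}\pi_i\lambda^i$. We call an equation *flat modulo $\pi$* if $\nabla H-F$ is divisible by $\pi$ for some $H$ polynomial in $\lambda$. When $\pi$ has distinct roots $\lambda_j$, interpolation shows that this means the existence of $N$ parameter-free pairs $(M(\lambda_j),H_j)$, with no relation assumed between the $H_j$. Let $n(N)$ be the least order of an equation which is flat modulo $\pi$ and is not in the hierarchy. Our results hold for every $\pi$ of degree $N$:

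1) *For $\mathfrak g=sl_2$ and $N\ge3$,*

$$n(N)=3N-3. \tag{5}$$

2) *Let $k\ge2$ and $h=\lfloor(N-1)/c\rfloor$. If $N\ge2h+4$, then*

$$n(N)=2N-1+2h. \tag{6}$$

*The condition holds for all $N\ge8$, and for all $N\ge4$ when $c\ge5$.*

3) *In both cases the flat equations of order at most $n(N)$ form an infinite-dimensional space.*

Section 2 reduces flatness to orthogonality conditions and constructs equations outside the hierarchy. Sections 3 and 4 treat the NLS and multi-wave cases. Section 5 makes comparisons with earlier work, and Section 6 gives a summary.

## 2. Geometrical analysis for a finite number of connections

### 2.1 Reduction to orthogonality

For $w\in\mathfrak m$ put $w_\beta=\langle w,E_\beta\rangle$ and $w\cdot V=\sum w_\beta V^\beta=\langle w,V\rangle$. We write $w\perp V$ if $w\cdot V$ is a total derivative.

Suppose that the equation is flat modulo $\pi$. We may take $\deg H<N$. Then $\nabla H=F-\pi[\sigma,w]$, where $w$ is the $\mathfrak m$ part of the coefficient of $\lambda^{N-1}$ in $H$. The series $G=H/\pi=\sum_{i\ge0} G_i\lambda^{-i-1}$ satisfies $\nabla G=F/\pi-[\sigma,w]$ and $G_N=-\sum_{i<N}\pi_iG_i$. Hence

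$$\begin{gathered}G_0^{\mathfrak m}=w,\qquad [\sigma,G_{i+1}]=DG_i-[U,G_i]\quad(i\le N-2),\\ F=DG_{N-1}-[U,G_{N-1}]+\sum_{i<N}\pi_i[\sigma,G_i].\end{gathered} \tag{7}$$

Pairing with $\Phi_\theta$ gives

$$D\langle G,\Phi_\theta\rangle=\langle F,\Phi_\theta\rangle/\pi+\sum_l (w\cdot V_{l,\theta})\lambda^{-l-1}.$$

The first term on the right is $O(\lambda^{-N-1})$, so

$$w\perp V_{l,\theta}\qquad(0\le l<N,\ \theta\in\mathfrak h). \tag{8}$$

A constant $w$ satisfying Eq. (8) is zero, since a total derivative of order zero vanishes. If $w$ is nonconstant of order $d$, Eq. (7) shows inductively that $G_i^{\mathfrak m}$ has order $d+i$ and that $G_i^{\mathfrak h}$ has lower order. Thus

$$\operatorname{ord}F=d+N. \tag{9}$$

Conversely, every solution of Eq. (8) comes from a flat equation. Suppose that $G_0,\dots,G_{i-1}$ and $G_i^{\mathfrak m}$ have been found, with $i<N$. Put $G_i^{\mathfrak h}=0$ provisionally and $Z=DG_i-[U,G_i]$. The truncated series satisfies $\nabla G=-[\sigma,w]+Z\lambda^{-i-1}$. Pairing with $\Phi_\theta$ shows that $\langle Z,\theta\rangle+w\cdot V_{i,\theta}$ is a total derivative. We can therefore choose $G_i^{\mathfrak h}$ so that $Z\in\mathfrak m$, and continue the recursion. After the step $i=N-1$, the polynomial part of $\pi G$ is the required $H$, with $F$ given by Eq. (7).

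Put $\Gamma_{d,\theta}=\Phi^{\mathfrak m}_{d+1,\theta}$, which has order $d$ for $\theta\neq0$. We call the constant linear combinations of these vectors *gradients*. They are orthogonal to all the flows (4), as the above pairing shows with $G_i=\Phi_{d+1+i,\theta}$ and $F=0$.

*If $w$ is a gradient, then $F$ is in the hierarchy.* Indeed, after subtracting the corresponding sequences $\Phi_{d+1+i,\theta}$ from $G_i$, we are left with a constant $G_0=\theta'\in\mathfrak h$. Subtracting $\Phi_{i,\theta'}$ makes $G_0=0$ and $G_1$ a constant in $\mathfrak h$, and so on. Hence all $G_i$ with $i<N$ are combinations of the $\Phi_{l,\theta}$, and Eqs. (4) and (7) give the assertion.

### 2.2 An independence property

*Suppose that the family containing $h_\beta$ copies of each root $\beta$ can be split into $L$ linearly independent sets. If*

$$\sum_\beta\sum_{i<h_\beta}f_{\beta i}\,D^iV^\beta=0\quad\text{for all }V=V_{l,\theta},\ l<L, \tag{10}$$

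*then all the functions $f_{\beta i}$ vanish. This remains true if each $D^iV^\beta$ is modified by terms linear in $V$ and its derivatives, with coefficients linear in $U$.*

It suffices to show that the linear parts $\beta(\theta)\sigma_\beta^{-l}u^\beta_{l+i}$ give independent rows at one point, since then a maximal minor has a nonzero part of lowest degree. Number the sets by $z=1,\dots,L$. Put $u_j^\beta=\sum_z(z\sigma_\beta)^j$, summed over the $h_\beta$ sets which contain $\beta$. By the Vandermonde determinant, the rows span the same space as the vectors $\beta\otimes(1,z,\dots,z^{L-1})$, with $\beta$ in set number $z$. These are independent, because the $L$ second factors form a basis and each set is independent.

A Coxeter element of the Weyl group has $k$ orbits on the roots, each of length $c$, and they have linearly independent representatives [8]. Its powers therefore split the roots into $c$ bases. In particular, the property holds if all $h_\beta=h$ and $L\ge ch$.

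### 2.3 Equations outside the hierarchy

Let $h\ge1$. Enumerate as $V_{(j)}$ the vectors $V_{l,\theta}$ with $l<ch$ and $\theta$ in a basis. By Section 2.2 the square matrix $(D^iV^\beta_{(j)})_{i<h}$ is invertible. Hence there are row operators $\Lambda_j=\nu_jD^{h-1}+\cdots$, with coefficients of order at most $ch+h-2$, such that $\Lambda_iV_{(j)}=\delta_{ij}$. The operator

$$P=D^h-\sum_j(D^hV_{(j)})\Lambda_j=D^h+P_1D^{h-1}+\cdots \tag{11}$$

annihilates all $V_{(j)}$, and its coefficients have order at most $ch+h-1$. For $h=0$ we put $P=1$.

An operator of order less than $h$ is determined by its values on the $V_{(j)}$. Therefore

$$\sum_jV_{(j)}\Lambda_j=1,\qquad \sum_j(D^{h-1}V_{(j)})\nu_j=1,\qquad D\Lambda_j=\nu_jP. \tag{12}$$

If $w\cdot V_{(j)}=Ds_j$ for all $j$, integration by parts and Eq. (12) give

$$w=P^*\alpha,\qquad \alpha=-\sum_js_j\nu_j^T, \tag{13}$$

where $*$ denotes the formal adjoint. Moreover, $P^*\alpha\perp V$ is equivalent to $\alpha\perp PV$.

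Now take $N\ge2$ and $h=\lfloor(N-1)/c\rfloor$. The vectors $PV_{l,\theta}$ with $ch\le l<N$ and $\theta$ in a basis are independent, by Section 2.2 with $h+1$ in place of $h$. Their order is at most $N+h-1$. For arbitrary rational functions $s_{l,\theta}$ of order at most $N+h-2$, we can thus solve the linear algebraic equations

$$\alpha\cdot PV_{l,\theta}=Ds_{l,\theta}$$

with $\alpha$ of order at most $N+h-1$. The kernel of $P^*$ is finite-dimensional, so we obtain an infinite-dimensional space of solutions $w=P^*\alpha$ of Eq. (8), of order at most $N-1+2h$.

By Eq. (9), $F=0$ implies $w=0$. Consequently *the rational flat equations of order at most $2N-1+2h$ form an infinite-dimensional space*, whereas the members of the hierarchy of bounded order form a finite-dimensional one. This gives the upper bound in Eq. (6), and that in Eq. (5) for even $N$.

## 3. Geometrical analysis for the NLS equation

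Here $c=2$, and we fix $\theta=\sigma$ and omit it. By Eq. (9), the lower bound in Eq. (5) follows from this statement:

*For $N\ge3$, a solution of Eq. (8) of order at most $2N-4$ is a gradient.*

### 3.1 Adapted coordinates

With $\tau=\operatorname{diag}(1,-1)$, Eq. (4) gives

$$V_0=(u^+,-u^-)^T,\qquad V_{l+1}=\tau DV_l+y_lV_0,\qquad Dy_l=-2(u^+V_l^-+u^-V_l^+),$$

where $y_0=0$ and $y_1=-2u^+u^-$. Put $\varepsilon_j=PV_{2h+j}=(a_j,b_j)^T$ and $(a,b)=(a_0,b_0)$. We call the $u_i^\pm$ with $i<3h$ *base variables*. Since $\varepsilon_j=\tau^{j+1}u_{3h+j}$ plus terms of lower order, the base variables together with the $a_j,b_j$ are coordinates.

Let $h\ge1$. Because $PV_0=0$, the vector $PV_{l+1}$ is obtained from $V_l$ by a fixed differential operator, which differs from $P\tau D$ by terms of order less than $h$. Division by $P$ writes it as $(\tau D+T)P$ plus a remainder of order less than $h$, where $T=P_1\tau-\tau P_1$. Evaluation on $V_0,\dots,V_{2h-1}$ identifies the remainder as $\varepsilon_0\Lambda_{2h-1}$. Thus

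$$\varepsilon_{j+1}=\tau D\varepsilon_j+T\varepsilon_j+z_j\varepsilon_0,\qquad z_j=\Lambda_{2h-1}V_{2h+j}. \tag{14}$$

The matrix $T$ is off-diagonal. Both $T$ and $z_0$ are base functions, and $z_1$ has order at most $3h$. For $h=0$, Eq. (14) holds with $T=0$ and $z_j=y_j$.

*For $h\ge1$, neither $T_{+-}$ nor $T_{-+}$ vanishes.* By Eq. (11), $\partial T_{+-}/\partial u^+_{3h-1}$ and $\partial T_{-+}/\partial u^-_{3h-1}$ are nonzero multiples of the two components of $\nu_{2h-1}$. If one component vanished, $\Lambda_{2h-1}$ would be a nonzero operator with $2h-1$ coefficients which annihilates $V_0,\dots,V_{2h-2}$, contrary to Section 2.2.

In the representation $w=P^*\alpha$, if $\operatorname{ord}\alpha\ge3h-1$ then $\operatorname{ord}w=\operatorname{ord}\alpha+h$. Otherwise $\operatorname{ord}w\le4h-2$. The remaining orthogonality conditions are

$$\alpha\cdot\varepsilon_j=Ds_j. \tag{15}$$

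### 3.2 The case $N=2h+3$

Assume Eq. (15) for $j=0,1,2$, with $\operatorname{ord}w\le4h+2$. We lower the order to at most $4h$ by subtracting gradients.

The $s_j$ have order at most $3h+1$. On such functions, Eq. (14) gives $D=D'+a_2\partial_{a_1}-b_2\partial_{b_1}$, where

$$\begin{gathered}D'=(a_1\partial_a-b_1\partial_b)+D_0+(T_{-+}a_1\partial_{b_1}-T_{+-}b_1\partial_{a_1})-z_1Z_0,\\ Z_j=a_j\partial_{a_1}-b_j\partial_{b_1}.\end{gathered} \tag{16}$$

Here $D_0$ is a vector field involving only $a,b$ and the base variables.

The equations with $j=0,1$ show that $\alpha$ is affine in $a_2,b_2$. The equation with $j=2$ then gives $\alpha=\alpha^0+\varphi\,(b_2,-a_2)$, with $\alpha^0,\varphi$ of order at most $3h+1$. Comparing coefficients of $a_2,b_2$, we get

$$(\partial_{a_1},\partial_{b_1})s_j=-\varphi\,(b_j,a_j)\quad(j=0,1),\qquad \alpha^0=(\partial_{a_1}s_2,-\partial_{b_1}s_2).$$

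Equality of mixed derivatives gives $Z_0\varphi=Z_1\varphi=0$. So $\varphi$ does not depend on $a_1,b_1$, and

$$s_0=-\varphi(ba_1+ab_1)+r_0,\qquad s_1=-\varphi a_1b_1+r_1,$$

with $r_0,r_1$ of order at most $3h$. What remains of Eq. (15) is

$$Z_0s_2=D's_0,\qquad Z_1s_2=D's_1,\qquad D's_2=0. \tag{17}$$

The functions $D's_0$ and $D's_1$ are polynomials in $a_1,b_1$ of degrees at most two and three. Since $[Z_0,Z_1]=a\partial_{a_1}+b\partial_{b_1}$, both $\partial_{a_1}s_2$ and $\partial_{b_1}s_2$ are polynomials of degree at most two. Hence $s_2$ is at most cubic.

By the second equation of (17), its cubic part is $-\varphi_aa_1^2b_1-\varphi_ba_1b_1^2$. The coefficients of $a_1^2$ and $b_1^2$ in the first equation now give $b\varphi_a=-b\varphi_a$ and $-a\varphi_b=a\varphi_b$. The coefficient of $a_1b_1$ in the second gives $D_0\varphi=0$. Therefore $D\varphi=0$, and $\varphi$ is constant.

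The gradient $\Gamma_{4h+2}$ satisfies the same assumptions. Its constant $\varphi$ is nonzero because its order is exactly $4h+2$. Subtracting a multiple of it, we make $\varphi=0$.

The second equation of (17) then gives

$$s_2=\chi a_1b_1+a_1\partial_ar_1+b_1\partial_br_1+r_2,\qquad \alpha=(\chi b_1+\partial_ar_1,\,-\chi a_1-\partial_br_1),$$

with $\chi,r_2$ of order at most $3h$. The cubic terms of $D's_2=0$ give $\chi_a=\chi_b=0$, and its coefficient of $a_1b_1$ gives $D_0\chi=0$. So $\chi$ is constant, and a multiple of $\Gamma_{4h+1}$ removes it. Now $\operatorname{ord}\alpha\le3h$, as required.

For $h=0$ we can finish the argument. The coefficients of $a_1^2$ and $b_1^2$ in $D's_2=0$ give $\partial_a^2r_1=\partial_b^2r_1=0$. Also $\alpha\cdot\varepsilon_0=0$, since it is a total derivative of order zero. Hence $w=\alpha$ is a constant multiple of $(b,-a)=-\Gamma_0$. This proves the statement for $N=3$.

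### 3.3 The case $N=2h+2$, $h\ge1$

Assume Eq. (15) for $j=0,1$, with $\operatorname{ord}w\le4h$. We lower the order to at most $4h-2$.

On base functions $D=X+aY_++bY_-$, where $Y_\pm=\pm\partial/\partial u^\pm_{3h-1}$ and $X$ is a vector field on the base. Below, these fields act at fixed $a,b$. The function $s=s_0$ is a base function, and $s_1$ has order at most $3h$. By Eq. (14), the condition with $j=1$ is equivalent to

$$\alpha=(\partial_as_1,-\partial_bs_1),\qquad (X+aY_++bY_-)s_1=\alpha\cdot(T+z_0)\varepsilon_0. \tag{18}$$

The condition with $j=0$ becomes $(a\partial_a-b\partial_b)s_1=Xs+aY_+s+bY_-s$. With $\rho=ab$ and $2\kappa=Xs$, its solution is

$$\begin{gathered}s_1=aY_+s-bY_-s+\kappa\log(a/b)+f,\\ \alpha_+=Y_+s+\kappa/a+bf_\rho,\qquad \alpha_-=Y_-s+\kappa/b-af_\rho,\end{gathered}$$

where $f$ depends on $\rho$ and the base variables.

At fixed $\rho$ the functions $a^i$ and $a^i\log a$ are linearly independent. The coefficients of $a^{\pm2}$ in Eq. (18) give

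$$Y_+^2s=T_{-+}(\kappa/\rho-f_\rho),\qquad -Y_-^2s=T_{+-}(\kappa/\rho+f_\rho).$$

The left sides do not depend on $\rho$, and the entries of $T$ are nonzero. Hence $\kappa=0$ and $f=f_0+f_1\rho$, with base functions $f_0,f_1$. The coefficients of $a^2b$, $ab^2$ and $ab$ in Eq. (18) give $Y_\pm f_1=Xf_1=0$. So $f_1$ is constant, and a multiple of $\Gamma_{4h}$ removes it. We are left with

$$\begin{gathered}Xs=Y_+^2s=Y_-^2s=0,\qquad \alpha_\pm=Y_\pm s,\\ XY_+s+Y_+f_0=z_0\alpha_++T_{-+}\alpha_-,\\ -XY_-s+Y_-f_0=z_0\alpha_-+T_{+-}\alpha_+.\end{gathered} \tag{19}$$

Put $\omega=Y_+Y_-s$, so that $Y_\pm\omega=0$. Apply $Y_-$ to the second line and $Y_+$ to the third, and subtract. The terms containing $f_0$ and $z_0\omega$ cancel. Thus $(Y_-XY_++Y_+XY_-)s$ is a linear combination of $\alpha_\pm$, with coefficients independent of the solution. On the other hand,

$$(Y_-XY_++Y_+XY_-)s=X\omega-[Y_+,[Y_-,X]]s .$$

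The double commutator is a combination of $Y_\pm$, because the coefficient of $\partial/\partial u_i$ in $X$ is $u_{i+1}$ for $i<3h-1$. Therefore $X\omega=\mu\cdot\alpha$, where the vector $\mu$ is independent of the solution.

By Eq. (12), each $\alpha=\nu_j^T$ satisfies Eq. (15). These solutions have order at most $3h-2$, so $f_1=\omega=0$ for them. They span the plane, again by Eq. (12). Hence $\mu=0$, and $\omega$ is always constant. A multiple of $\Gamma_{4h-1}$ removes it, after which $\operatorname{ord}\alpha\le3h-2$ and $\operatorname{ord}w\le4h-2$.

Sections 3.2 and 3.3 reduce the statement for $N$ to that for $N-1$. This proves it by induction.

### 3.4 Sharpness

It remains to treat odd $N=2h+1\ge3$. By Eq. (12), $Dz_0=\nu_{2h-1}\varepsilon_0\ne0$. For any rational function $f$, the vector $\alpha=f'(z_0)\nu_{2h-1}^T$ satisfies $\alpha\cdot\varepsilon_0=Df(z_0)$. This gives an infinite-dimensional space of solutions of Eq. (8) of order at most $4h-1=2N-3$, and completes the proof of Eq. (5).

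The bound is also sharp for a single complex equation, $U^\dagger=-U$, when the roots of $\pi$ are symmetric under $\lambda\to-\bar\lambda$. In that case the antilinear involution $F[U]\mapsto-F[-U^\dagger]^\dagger$ preserves the rational flat equations. Each of them is $F_1+iF_2$ with $F_1,F_2$ fixed by the involution, and if $F$ is outside the hierarchy then so is $F_1$ or $F_2$.

Two connections do not suffice even at order two. Take $\pi=\lambda^2+\kappa^2$ with $\kappa$ real, and $G_0=-igU$ with $g=f'(|u|^2)$ for any real function $f$. Then Eq. (7) gives

$$u_t+i(gu)_{xx}+i(\kappa^2g+4|u|^2g-2f)u=0, \tag{20}$$

which is outside the hierarchy unless $g$ is constant.

## 4. Geometrical analysis for the multi-wave equations

Now $k\ge2$, so $c\ge3$. Put $L=N-1$ and $h=\lfloor L/c\rfloor$, and assume $L\ge2h+3$. Let $\mathcal W_d$ be the space of solutions of Eq. (8) of order at most $d$, with $\mathcal W_{-1}=0$. We show that for

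$$0\le d\le L-1+2h$$

every $w\in\mathcal W_d$ differs from an element of $\mathcal W_{d-1}$ by a gradient. By induction and Eq. (9), this proves the lower bound in Eq. (6).

We need two cases of Section 2.2, concerning scalar operators acting on $V$:

**(i)** An operator of order at most $h-1$ which annihilates all $V_{l,\theta}$ with $l<L$ is zero.

**(ii)** An operator of order at most $h$ in one pair of components $V^{\pm\beta}$, and at most $h-2$ in the others, is zero if it annihilates all $V_{l,\theta}$ with $l<L-1$. The modifications described in Section 2.2 are allowed.

Case (i) has been proved. For (ii) we use the theorem [9] that a finite family of vectors splits into $L-1$ independent sets if each subfamily of rank $r$ has at most $(L-1)r$ members. For $r=1$ our family has at most $2h+2\le L-1$ members. Rank $r\ge2$ occurs only for $h\ge1$. An $r$-dimensional subspace contains at most $cr$ roots, so the number of members is then at most $(h-1)cr+4\le(ch-1)r\le(L-1)r$.

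### 4.1 The second variation

Let $\ell_w=\sum_i(\partial w/\partial u_i)D^i$ be the linearization of $w$. For $V=V_{l,\theta}$ with $l\ge1$ we have

$$\ell_w=AD^d+A'D^{d-1}+\cdots,\qquad \ell_V=SD^l+[S,\Omega]D^{l-1}+\cdots. \tag{21}$$

The first formula defines $A$ and $A'$. In the second, $S$ is diagonal with entries $S_\beta=\beta(\theta)\sigma_\beta^{-l}$. Also $\Omega_{\beta\gamma}=U_{\beta\gamma}\sigma_\beta/\sigma_{\beta-\gamma}$ if $\beta-\gamma$ is a root, and $\Omega_{\beta\gamma}=0$ otherwise, where $U_{\beta\gamma}$ is the coefficient of $E_\beta$ in $[U,E_\gamma]$. This follows by induction from Eq. (4), which gives

$$V_l^\beta=\sigma_\beta^{-1}DV_{l-1}^\beta-\sum_\gamma U_{\beta\gamma}\sigma_\gamma^{-1}V_{l-1}^\gamma$$

up to terms of degree at least three, and these have order at most $l-2$.

The second variation of the total derivative $w\cdot V$ vanishes:

$$\begin{gathered}\ell_w^*\ell_V+\ell_V^*\ell_w+Q_w[V]+Q_V[w]=0,\\ Q_w[V]_{\beta\gamma}=\sum_{\mu,i,j}(-D)^i\circ V^\mu\frac{\partial^2w_\mu}{\partial u_i^\beta\partial u_j^\gamma}D^j.\end{gathered} \tag{22}$$

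The operator $Q_V[w]$ is defined in the same way and has order at most $l-1$, by weight. Write $Q_w[V]=\sum_Jq_J(V)D^J$. Each entry of $q_J$ is a scalar operator acting on $V$.

Let $d\ge1$ and $l\le L$. Then Eq. (22) gives $q_J(V)=0$ for $J>d+l$. For $l\ge1$ it also gives $q_{d+l}(V)=-C_0(l)$ and $q_{d+l-1}(V)=-C_1(l)$, where

$$C_0(l)=(-1)^dA^TS+(-1)^lSA \tag{23}$$

and, provided that $C_0(l)=0$,

$$C_1(l)=(-1)^d(d\,DA-B)^TS+(-1)^lS(l\,DA+B),\qquad B=A'-A\Omega+\Omega^TA. \tag{24}$$

The main tool is a bound on the order of $q_J$. Fix $\mu,\beta,\gamma$. Let $R$ be the largest $i+j$ for which the second derivative in Eq. (22) is nonzero, and define the symbol

$$K(\xi,\eta)=\sum_{i+j=R}\frac{\partial^2w_\mu}{\partial u_i^\beta\partial u_j^\gamma}\,\xi^i\eta^j .$$

The entry $(q_J)_{\beta\gamma}$ has order at most $R-J$ in $V^\mu$. By the Leibniz rule, its coefficient of $D^{R-J}V^\mu$ is the coefficient of $\zeta^{R-J}\eta^J$ in $K(-\eta-\zeta,\eta)$.

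Suppose that $q_{J'}=0$ for all $J'>J$, and that $K$ has degree at most $p$ in each variable. Then $K$ is divisible by $(\xi+\eta)^{R-J}$ and by $(\xi\eta)^{R-p}$, whenever these exponents are positive. Comparing degrees gives $(R-J)+2(R-p)\le R$. Hence

$$R\le p+J/2,\qquad \text{the order of }(q_J)_{\beta\gamma}\text{ in }V^\mu\text{ is at most }p-J/2. \tag{25}$$

We can always take $p=d$.

### 4.2 The leading coefficient is constant

We call a matrix *antidiagonal* if only its entries $(\beta,-\beta)$ can be nonzero. Steps 1 to 3 assume $d\ge1$.

*Step 1: $J\ge d+L$.* We use descending induction on $J$. By Eq. (25), $q_J$ has order at most $h-1$. It annihilates the $V_{l,\theta}$ with $l<L$, so it vanishes by (i). Thus $C_0(L)=0$ for all $\theta$. Roots $\gamma\ne\pm\beta$ are independent linear forms, and therefore

$$A_{\beta\gamma}=0\quad(\gamma\ne\pm\beta),\qquad A_{\beta,-\beta}=(-1)^dA_{-\beta,\beta}. \tag{26}$$

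Every $C_0(l)$ is now diagonal, with entries $((-1)^d+(-1)^l)S_\beta A_{\beta\beta}$. In the entries $(\beta,\pm\beta)$ we can take $p=d-1$ for the components $\mu\ne\pm\beta$.

*Step 2: $J=d+L-1$.* All entries of $q_J$ annihilate the $V_{l,\theta}$ with $l<L-1$, and the off-diagonal ones do so for $l<L$.

If $d\le L-2+2h$, then $q_J$ has order at most $h-1$, and its off-diagonal entries vanish by (i). The entry $(\beta,\beta)$ has order at most $h-2$ in $V^\mu$ for $\mu\ne\pm\beta$, so it vanishes by (ii).

If $d=L-1+2h$, put $g=d-h=J/2\ge1$. Then $R\le2d-h$, and the symbol of that degree is

$$c^\mu_{\beta\gamma}(\xi\eta)^g(\xi+\eta)^h,\qquad c^\mu_{\beta\gamma}=\frac{\partial A_{\mu\beta}}{\partial u_g^\gamma}=\frac{\partial A_{\mu\gamma}}{\partial u_g^\beta}.$$

It vanishes unless $\beta,\gamma\in\{\pm\mu\}$. So the entries with $\gamma\ne\pm\beta$ have order at most $h-1$, and vanish by (i). The same entries of $C_1(L)$ vanish, which gives

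$$B_{\beta\gamma}=0,\quad\text{that is,}\quad A'_{\beta\gamma}=(A\Omega-\Omega^TA)_{\beta\gamma}\qquad(\gamma\ne\pm\beta). \tag{27}$$

Now let $\gamma=\pm\beta$ and $\mu\ne\pm\beta$. The order in $V^\mu$ is at most $h-1$. For $h\ge1$, the symbol of degree $2d-h-1$ is $(\xi\eta)^g(\xi+\eta)^{h-1}$ multiplied by

$$\frac{\partial A'_{\mu\beta}}{\partial u_g^\gamma}=-\sum_{\nu=\pm\beta}\Omega_{\nu\mu}c^\nu_{\beta\gamma},$$

where we used Eq. (27). Hence $(q_J)_{\beta\gamma}$ equals

$$(-1)^d\sum_{\nu=\pm\beta}c^\nu_{\beta\gamma}\Big(D^hV^\nu+\sum_\mu\Omega_{\nu\mu}D^{h-1}V^\mu\Big)$$

plus terms of order at most $h-1$ in $V^{\pm\beta}$ and at most $h-2$ in the other components. For $h=0$ the inner sum is absent. Since $\Omega$ is linear in $U$, this entry vanishes by (ii).

Thus $q_J=0$ in all cases. It follows that $C_1(L)=0$, so Eq. (27) always holds. Also $C_0(L-1)=C_0(L)=0$, so $A_{\beta\beta}=0$. Hence $A$ is antidiagonal and all $C_0(l)$ vanish. The entries $(\beta,-\beta)$ and $(\beta,\beta)$ of the equation $C_1(l)=0$ read

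$$(l-d)DA_{\beta,-\beta}+A'_{\beta,-\beta}+(-1)^dA'_{-\beta,\beta}=0,\qquad \big((-1)^l-(-1)^d\big)B_{\beta\beta}=0. \tag{28}$$

So far these are known for $l=L$.

*Step 3: $J=d+L-2$.* Put $e=L-2+h\ge1$. We first show that $\operatorname{ord}A<e$. Eq. (25) gives $\operatorname{ord}A\le J/2$, which suffices if $d\le L-3+2h$.

If $d=L-2+2h$, the symbols of degree $d+e$ are multiples of $(\xi\eta)^e(\xi+\eta)^h$. Hence $\partial A_{\mu\beta}/\partial u_e^\gamma$ is symmetric in $\beta,\gamma$. Among the variables of order $e$, the entry $A_{\beta,-\beta}$ can then depend only on $u_e^{-\beta}$, and $A_{-\beta,\beta}$ only on $u_e^\beta$. By Eq. (26) they depend on neither.

If $d=L-1+2h$, the symbols of degree $d+e$ are

$$(\xi\eta)^e(\xi+\eta)^h\Big(\frac{\partial A_{\mu\beta}}{\partial u_e^\gamma}\,\xi+\frac{\partial A_{\mu\gamma}}{\partial u_e^\beta}\,\eta\Big).$$

The coefficient of $\xi^{d-1}\eta^{e+1}$ gives

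$$\frac{\partial A'_{\mu\beta}}{\partial u^\gamma_{e+1}}=h\frac{\partial A_{\mu\beta}}{\partial u_e^\gamma}+\frac{\partial A_{\mu\gamma}}{\partial u_e^\beta}.$$

Differentiating the first equation of (28), with $l=L$, by $u^\gamma_{e+1}$ now yields

$$(1+\delta_{\gamma,\beta}+\delta_{\gamma,-\beta})\,\partial A_{\beta,-\beta}/\partial u_e^\gamma=0 .$$

So $\operatorname{ord}A<e$ in every case. By Eq. (27), $A'_{\mu\beta}$ also has order less than $e$ for $\mu\ne\pm\beta$.

Consider an entry $(\beta,\pm\beta)$ of $q_J$ and a component $\mu\ne\pm\beta$. Either $R\le d+e-2$, or we can take $p=d-2$ in Eq. (25). In both cases the order in $V^\mu$ is at most $h-2$. The order in $V^{\pm\beta}$ is at most $h$, and the entry annihilates all $V_{l,\theta}$ with $l<L-1$. It therefore vanishes by (ii).

Hence Eq. (28) holds for $l=L-1$ as well as for $l=L$. We conclude that *$A$ is constant, and both $A$ and $B$ are antidiagonal.*

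For $d=0$, Eq. (22) directly gives $C_0(1)=C_0(2)=0$. So $A$ is antidiagonal, $w_\beta$ depends only on $u^{-\beta}$, and $A_{\beta,-\beta}=A_{-\beta,\beta}$. Thus $A$ is constant in this case also.

### 4.3 The leading coefficient is that of a gradient

The weight operator $\mathcal E=\sum(i+1)u_i^\beta\,\partial/\partial u_i^\beta$ preserves $\mathcal W_d$. Since $A$ is constant, $\mathcal E-d-1$ maps $\mathcal W_d$ into $\mathcal W_{d-1}$. Therefore $\mathcal E$ is diagonalizable on $\mathcal W_d$, with eigenvalues among $1,\dots,d+1$. We may assume that $w$ has weight $d+1$.

Let $V=V_{l,\theta}$ with $l=1$, or with $l=2$ if $d\ge1$. Let $D_V$ be the time derivative along this flow, and put $\tilde w=D_Vw+\ell_V^*w$. Because the flows commute, $\tilde w\cdot V'$ differs from $D_V(w\cdot V')$ by a total derivative for every flow $V'$. So $\tilde w$ satisfies Eq. (8). Its linearization is

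$$D_V(\ell_w)+\ell_w\ell_V+\ell_V^*\ell_w+Q_V[w].$$

The coefficient of $D^{d+l}$ is $AS+(-1)^lSA=0$. For $l=2$ the coefficient of $D^{d+1}$ is $BS+SB=0$. Hence $\tilde w\in\mathcal W_d$. But its weight is $d+1+l$, so

$$D_Vw+\ell_V^*w=0. \tag{29}$$

We take second derivatives of the component $\mu$ of Eq. (29) by $u_i^\beta,u_j^\gamma$ and form symbols as before. Let $R$ now be the largest degree over all $\mu,\beta,\gamma$. If $d\ge1$ and $R\ge d$, the terms of degree $R+2$ for $l=2$ give

$$\big(S_\beta\xi^2+S_\gamma\eta^2+S_\mu(\xi+\eta)^2\big)K=0,$$

since all other terms have degree at most $R+1$. This forces every symbol of degree $R$ to vanish, a contradiction. Hence $R\le d-1$. For $d=0$ the second derivatives vanish.

Now take $l=1$ and roots with $\beta+\gamma+\mu=0$. Let $K$ be the part of degree $d-1$ of the symbol, and put $v^\nu_{\beta\gamma}=\partial^2V^\nu/\partial u^\beta\partial u^\gamma$. The terms of degree $d$ give

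$$\begin{aligned}\big(S_\beta\xi+S_\gamma\eta-S_\mu(\xi+\eta)\big)K&+v^{-\mu}_{\beta\gamma}A_{\mu,-\mu}(\xi+\eta)^d\\&+v^{-\beta}_{\gamma\mu}A_{-\beta,\beta}\,\xi^d+v^{-\gamma}_{\mu\beta}A_{-\gamma,\gamma}\,\eta^d=0.\end{aligned} \tag{30}$$

By Eq. (21),

$$v^{-\mu}_{\beta\gamma}=C\sigma_\mu,\qquad C=\langle[E_\beta,E_\gamma],E_\mu\rangle\,\frac{\gamma(\theta)\sigma_\mu-\mu(\theta)\sigma_\gamma}{\sigma_\beta\sigma_\gamma\sigma_\mu}.$$

The number $C$ is invariant under cyclic permutations of the three roots, and is nonzero for generic $\theta$.

At $\xi=\sigma_\beta$, $\eta=\sigma_\gamma$ the factor of $K$ in Eq. (30) vanishes. With $\phi(\beta)=A_{-\beta,\beta}\sigma_\beta^{d+1}$, Eqs. (26) and (30) become

$$\phi(-\beta)=-\phi(\beta),\qquad \phi(\beta)+\phi(\gamma)+\phi(\mu)=0.$$

Choose $\theta'\in\mathfrak h$ with $\phi(\beta)=\beta(\theta')$ on the simple roots. By induction on the height, this equality holds on all roots. So $A$ is the leading coefficient of $\Gamma_{d,\theta'}$, and $w-\Gamma_{d,\theta'}\in\mathcal W_{d-1}$. Together with Section 2.3, this proves Eq. (6).

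## 5. Comparisons with scattering theories and earlier work

Zakharov and Shabat [2] and Ablowitz, Kaup, Newell and Segur [3] impose zero curvature identically in $\lambda$, as do the generalizations to simple Lie algebras [4,5]. The work closest to ours is that of Sakovich [6,7], who finds all evolution equations with a prescribed matrix $M$. In his examples a free essential parameter leads to a discrete hierarchy, while a fixed value always leads to a class with arbitrary functions. These are the two extreme cases of our problem. Eqs. (5) and (6) locate the transition between them, and we know of no earlier determination of it.

Marvan [10] inserts a parameter into a given connection as a power series, subject to successive cohomological obstructions. Our case $\pi=\lambda^N$ concerns such a series when its $x$ part is prescribed as $U+\lambda\sigma$. For an $sl_2$ equation of order $n$, if the series can be constructed modulo $\lambda^N$ with $N\ge3$ and $3N>n+3$, then an exact pair polynomial in $\lambda$ exists. Igonin and Manno [11] study the opposite problem, in which the equation is fixed and its connections vary.

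Several of our tools have precedents. Adjoints of Wronskian operators, as in Eq. (13), are used to construct equations with prescribed conservation laws [12]. Comparison of the leading coefficients of linearizations belongs to the symmetry approach [13], and divisibility of symbols is the basis of the classification of polynomial equations in [14]. Here Eq. (25) applies divisibility to the second derivatives of an arbitrary analytic function.

The KdV pair of [1] is of a different kind. It is scalar, with $M=u$, and so it exists for every equation of the form $u_t=DH$. Our results concern matrix connections.

## 6. Summary, discussion and conclusion

The spectral parameter can be replaced by finitely many parameter-free zero curvature conditions, and the number required grows linearly with the order of the equation. An equation of order at most $n$, with $n\ge3$, which is outside the NLS hierarchy has zero curvature for at most $\lfloor n/3\rfloor+1$ values of $\lambda$, and this number is attained. One more value forces zero curvature for all $\lambda$ and membership in the hierarchy. In particular, the pair (2) becomes a test for the NLS hierarchy up to order five when two further values of $\lambda$ are added, and Eq. (20) shows that one further value is not sufficient.

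For higher rank the threshold depends on the Lie algebra only through its Coxeter number. It depends neither on $\sigma$ nor on the chosen spectral values.

Two questions are not settled here. For rank at least two and $N<2h+4$, which can occur only for $N\le7$, we have not determined the threshold. Also, we have shown that the equations at the threshold lie outside the hierarchy, but not that each of them fails to be integrable by some unrelated connection.

## References

[1] Y. Ben-Aryeh, Soliton solutions of non-linear Schrodinger (NLS) and Korteweg de Vries (KdV) equations related to zero curvature in the x,t plane, arXiv preprint (2011).

[2] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34** (1972) 62.

[3] M. J. Ablowitz, D. J. Kaup, A. C. Newell and H. Segur, Stud. Appl. Math. **53** (1974) 249.

[4] V. G. Drinfeld and V. V. Sokolov, Lie algebras and equations of Korteweg-de Vries type, J. Sov. Math. **30** (1985) 1975.

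[5] D. H. Sattinger, Hamiltonian hierarchies on semisimple Lie algebras, Stud. Appl. Math. **72** (1985) 65.

[6] S. Yu. Sakovich, On zero-curvature representations of evolution equations, J. Phys. A **28** (1995) 2861.

[7] S. Yu. Sakovich, Cyclic bases of zero-curvature representations: five illustrations to one concept, arXiv:nlin/0212019; True and fake Lax pairs: how to distinguish them, arXiv:nlin/0112027.

[8] N. Bourbaki, *Lie Groups and Lie Algebras*, Chapter VI, §1.11.

[9] A. Horn, A characterization of unions of linearly independent sets, J. London Math. Soc. **30** (1955) 494.

[10] M. Marvan, On the spectral parameter problem, arXiv:0804.2031.

[11] S. Igonin and G. Manno, On Lie algebras responsible for zero-curvature representations of multicomponent (1+1)-dimensional evolution PDEs, arXiv:1703.07217.

[12] R. O. Popovych and A. Bihlo, Inverse problem on conservation laws, arXiv:1705.03547.

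[13] A. V. Mikhailov, A. B. Shabat and R. I. Yamilov, Russian Math. Surveys **42**(4) (1987) 1.

[14] J. A. Sanders and J. P. Wang, On the integrability of homogeneous scalar evolution equations, J. Differential Equations **147** (1998) 410.
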